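\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\FM}{\mathcal{F}_M}
\newcommand{\FMb}{\bar{\mathcal{F}}_M}
\newcommand{\FS}{\mathcal{F}_S}
\newcommand{\FSb}{\bar{\mathcal{F}}_S}
\newcommand{\OM}{\mathcal{O}_M}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

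\begin{document}

\title{Polytopes and intersections of orbits by conjugation\\ for arbitrary real matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be any real square matrix, and let $\FM$ be the component of $M$ in the intersection of its orthogonal and upper triangular conjugation orbits. For $M$ symmetric with simple spectrum, Leite and Tomei proved that the Bloch--Flaschka--Ratiu map identifies $\FMb$ with a convex polytope. We extend the map to all $M$ and find exactly when this conclusion holds: the criterion is a dimension count in the commutant of $M$. When it fails, no map invariant under conjugation by sign matrices identifies $\FMb$ with a convex set. For symmetric $M$, the closure is homeomorphic to a polytope if and only if each eigenspace has a basis supported in disjoint intervals. We then bound the inverse map with the optimal H\"older exponent, and with a constant which is optimal up to a factor $4$. We also determine the unreduced Hessenberg matrices with real spectrum for which $\FMb$ is homeomorphic to a polytope.
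\end{abstract}
\bigskip

\textit{Keywords:} Toda flows, QR decomposition, moment polytopes, Jordan form
\medskip

\textit{Mathematical subject classification:} Primary 15A23, Secondary 37J35, 53D20

\section{Introduction}

The Toda flows and the QR algorithm move a matrix by conjugations which can be taken to be either orthogonal or upper triangular. Their trajectories through a real $n\times n$ matrix $M$ thus lie in the intersection of
$$
\OM=\{Q^TMQ,\ Q\in O(n)\}\quad\hbox{and}\quad \mathcal R_M=\{RMR^{-1},\ R\in Up^+\},
$$
where $Up^+$ consists of the upper triangular matrices with positive diagonal. The \textsl{slice} $\FM$ is the connected component of $M$ in $\OM\cap\mathcal R_M$. For symmetric matrices it is the whole intersection.

The slice through a Jacobi matrix is the set of Jacobi matrices with the same spectrum. Tomei \cite{T} showed that its closure is homeomorphic to a permutohedron. Bloch, Flaschka and Ratiu \cite{BFR}, using Atiyah's convexity theorem \cite{A}, found an explicit homeomorphism. It is the \textsl{BFR map}
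$$
F(Q^T\Lambda Q)=\diag(Q\Lambda Q^T),\qquad \Lambda=\diag(\lambda_1>\dots>\lambda_n).
$$
The restriction to tridiagonal matrices was removed in \cite{LT}.

\begin{thm}[Leite--Tomei]\label{old}
If $S$ is symmetric with simple spectrum, then $F$ maps $\FSb$ homeomorphically onto the convex hull of the images of the diagonal matrices in $\FSb$. It maps $\FS$ diffeomorphically onto the relative interior of this polytope.
\end{thm}

Our purpose is to find the exact range of validity of this parametrization among all real matrices. Let $\fz$ be the algebra of real matrices commuting with $M$. Let $\fz_{sk}$ and $\fz_{su}$ consist of its skew-symmetric and of its strictly upper triangular elements, and let $r$ be the number of blocks in the real Jordan form of $M$. The \textsl{defect} of $M$ is
$$
\delta(M)=\dim\fz-\dim\fz_{sk}-\dim\fz_{su}-r .
$$

Fix weights $W=\diag(w_1>\dots>w_n)$ and put $\gamma=\min_k(w_k-w_{k+1})$. In Section 2 we define a BFR map $F\colon\OM\to\R^r$ for every $M$. At a symmetric matrix, it lists the eigenvalues of the compressions of $W$ to the eigenspaces. For simple spectrum and $W=\Lambda$, this is the map above. A \textsl{sign matrix} is a diagonal matrix $D$ with diagonal entries $\pm1$. Like the original map, $F$ is \textsl{sign invariant}: it takes the same value at $M'$ and at $DM'D$.

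\begin{thm}\label{main}
Let $M$ be any real square matrix. Then $\delta(M)\ge0$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\delta(M)=0$.
\item[(b)] $F$ maps $\FMb$ homeomorphically onto a convex polytope $\mathcal P_M$, and maps $\FM$ diffeomorphically onto its relative interior.
\item[(c)] Some sign invariant map takes $\FMb$ homeomorphically onto a convex subset of a Euclidean space.
\item[(d)] $\FMb$ is contractible, and no two distinct matrices in it are conjugate by a sign matrix.
\end{enumerate}
In this case the inverse map $\mathcal P_M\to\FMb$ is H\"older continuous with exponent $1/2$. If moreover the spectrum is real, $\mathcal P_M$ is the convex hull of the images of the upper triangular matrices in $\FMb$.
\end{thm}

For symmetric matrices, with arbitrary multiplicities, no condition on signs is needed, and the H\"older estimate is uniform over all slices. Matrix norms are Frobenius norms throughout.

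\begin{thm}\label{sym}
For a real symmetric matrix $S$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\delta(S)=0$.
\item[(b)] Each eigenspace of $S$ has a basis whose vectors are supported in pairwise disjoint intervals of $\{1,\dots,n\}$.
\item[(c)] $F$ is injective on $\FSb$.
\item[(d)] $\FSb$ is homeomorphic to a convex polytope.
\item[(e)] Every loop in $\FSb$ is contractible in $\OS$.
\end{enumerate}
In this case, for all $S',S''\in\FSb$,
\begin{equation}\label{holder}
\|S'-S''\|^2\le 4(n-1)\,\frac{(\lambda_{\max}-\lambda_{\min})^2}{\gamma}\,\|F(S')-F(S'')\|_1 .
\end{equation}
Even for simple spectrum, the exponent $2$ cannot be lowered, and $4(n-1)$ cannot be replaced by a number smaller than $n-1$.
\end{thm}

Without symmetry, the closure of a slice of positive defect may be a polytope, necessarily through a map which distinguishes signs. We determine when this happens in the natural extension of the Jacobi case. A matrix with real spectrum is \textsl{spectrally complete} if, for each $k$, its invariant subspaces of codimension $k$ meet the span of $e_1,\dots,e_k$ only at $0$. For symmetric matrices this is the notion introduced in \cite{LT}. Unreduced Hessenberg matrices with real spectrum are spectrally complete.

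\begin{thm}\label{hess}
Let $M$ be spectrally complete, with real spectrum. Then $\FMb$ is homeomorphic to a convex polytope if and only if
\begin{enumerate}
\item[(i)] no eigenvalue has algebraic multiplicity larger than $2$, and
\item[(ii)] every nonzero subspace invariant under $M$ and $M^T$ contains an eigenvector of $M$ for an algebraically simple eigenvalue.
\end{enumerate}
In this case there is a homeomorphism onto the permutohedron of dimension $n-1$ which takes $\FM$ to the interior.
\end{thm}

The purely topological question is also settled for simple spectrum, real or not, at the end of Section 4. We do not settle it for all the remaining nonsymmetric matrices of positive defect.

We now comment on earlier work. Theorem \ref{old} concerns the closure of a torus orbit in a flag manifold, the setting of \cite{A,GS}; see also \cite{BK}. The case of Theorem \ref{main} with real simple spectrum, whose slices appear in \cite{T2}, follows from Theorem \ref{old} by a change of inner product. For multiple eigenvalues the torus is replaced by a group which need not be abelian or reductive. The survey \cite{KS} points out that much less is known about such orbit closures; regular nilpotent matrices are studied in \cite{CK}. The nonabelian convexity theorems of \cite{OS,HS} describe images of moment maps, and our $F$ is a moment map of their kind. The question here is whether it parametrizes the slice. Recent papers linearize the Toda flow for nonsymmetric matrices \cite{LSMT,MT1} and for symmetric matrices with multiple eigenvalues \cite{MT2}. Mart\'\i nez Torres \cite{M} describes the tridiagonal isospectral sets with multiple eigenvalues. Tridiagonal symmetric matrices always satisfy condition (b) of Theorem \ref{sym}, since their unreduced blocks have simple spectrum.

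In Section 2 we describe slices as quotients of orbits and construct $F$. In Section 3 we prove a quantitative convexity theorem for torus orbits and treat matrices of defect zero. The converse is proved in Section 4. Its main idea is that the two ends of a unipotent flow differ by a sign matrix, which condition (d) forces to be a symmetry of $M$, and that $M$ has no such symmetry. Theorems \ref{sym} and \ref{hess} are proved in Section 5.

\section{The slice by an arbitrary matrix}

Write $g=[g]_Q[g]_R$ for the factorization of an invertible matrix with $[g]_Q\in O(n)$ and $[g]_R\in Up^+$. The formula $g*Q=[gQ]_Q$ defines an action of $GL(n,\R)$ on $O(n)$. It commutes with right multiplication by sign matrices, and $g*Q=gQ$ if $g$ is orthogonal.

For $Q\in O(n)$ with columns $q_1,\dots,q_n$, put
$$
V_k(Q)=\operatorname{span}(q_1,\dots,q_k),\qquad \omega_k(Q)=q_1\wedge\dots\wedge q_k .
$$
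The spaces $V_k(Q)$ form the \textsl{flag} of $Q$. The vector $\omega_k(g*Q)$ is a positive multiple of $g\,\omega_k(Q)$. The column $q_k$ is the contraction of $\omega_k$ with $\omega_{k-1}$, where $\omega_0=1$. This contraction is a bilinear map of norm one, so
\begin{equation}\label{columns}
\|q_k'-q_k''\|\le\|\omega_{k-1}(Q')-\omega_{k-1}(Q'')\|+\|\omega_k(Q')-\omega_k(Q'')\| .
\end{equation}

Let $\fz^\times$ be the group of invertible elements of $\fz$, let $Z$ be its identity component, and let $K=\fz\cap O(n)$. The map $\pi(Q)=Q^TMQ$ makes $O(n)$ a principal $K$-bundle over $\OM$. Throughout the text,
$$
Y=\overline{Z*I}\subset SO(n).
$$
This set is compact, connected and semialgebraic, hence path connected.

\begin{prop}\label{orbit}
The slice $\FM$ is a submanifold of $\OM$, the map $g\mapsto\pi(g*I)$ is a submersion of $Z$ onto $\FM$, and $\FMb=\pi(Y)$. If $M$ is symmetric, then $\FM=\OM\cap\mathcal R_M$.
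\end{prop}

\begin{proof}
As in \cite{LT}, the equality $Q^TMQ=RMR^{-1}$ means that $QR\in\fz$. Hence $\pi^{-1}(\OM\cap\mathcal R_M)=\fz^\times*I$. This orbit is semialgebraic, so it is an embedded submanifold, and its components are orbits of $Z$. The first three claims follow by taking the quotient by $K$. If $M$ is symmetric, the polar decomposition gives $\fz^\times=KZ$, which proves the last one.
\end{proof}

Group the real Jordan blocks of $M$ by their \textsl{type} $\alpha=(\lambda,m)$, where $\lambda$ is an eigenvalue with $\operatorname{Im}\lambda\ge0$ and $m$ is the length of the Jordan chain. Let $\K=\K_\alpha$ be $\R$ if $\lambda$ is real and $\C$ otherwise. Then
\begin{equation}\label{jordan}
\R^n=\bigoplus_\alpha E_\alpha\otimes_\R\R^m,\qquad M=\bigoplus_\alpha\,(\lambda\otimes1+1\otimes N),
\end{equation}
where $E_\alpha$ is a vector space over $\K$ and $N$ is the nilpotent Jordan block of size $m$. The usual description of the commutant reads
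$$
\fz=\fl\oplus\fr,\qquad \fl=\bigoplus_\alpha\End_\K(E_\alpha)\otimes1,
$$
where the radical $\fr$ is a nilpotent two-sided ideal containing each $1\otimes N$.

Choose inner products, Hermitian if $\K=\C$, on the spaces $E_\alpha$. The product $H\subset\fl$ of their isometry groups is a maximal compact subgroup of $\fz^\times$. In a Lie group with finitely many components, every compact subgroup is conjugate to a subgroup of a given maximal one \cite[Ch.~XV]{Ho}. We may therefore choose (\ref{jordan}) and the inner products so that
$$
K\subset H .
$$
Fix such a choice, and write $K^0$, $H^0$ for the identity components. If $M$ is symmetric, we take the eigenspaces with the standard inner product; then $K=H$ and $\fr=0$.

An \textsl{ordering} is a choice of an ordered orthonormal basis in each $E_\alpha$. Call the basis vectors $u_1,\dots,u_r$. They split $\R^n$ into the \textsl{blocks} $\K u_p\otimes\R^m$, with projections $\Pi_p=u_pu_p^*\otimes1$. Let $\fa$ be the real span of the $\Pi_p$, and let $A=\exp\fa$. Let $\fn$ be the sum of $\fr$ and the spaces $\K\,u_pu_q^*\otimes1$, where $u_p$ precedes $u_q$ in the same $E_\alpha$. Gram--Schmidt in each $E_\alpha$ gives the smooth decompositions
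\begin{equation}\label{iwasawa}
\fz=\operatorname{Lie}H\oplus\fa\oplus\fn,\qquad Z=H^0A\,(I+\fn).
\end{equation}

\begin{prop}\label{defect}
We have $\delta(M)\ge0$. Equality holds if and only if $K^0=H^0$ and, for some ordering, all matrices in $\fn$ are upper triangular.
\end{prop}

\begin{proof}
First, $\fz_{sk}=\operatorname{Lie}K\subset\operatorname{Lie}H$. The image of $\fz_{su}$ in $\fl=\fz/\fr$ is an algebra of nilpotent operators, so by Engel's theorem $\fz_{su}\subset\fn$ for some ordering. By (\ref{iwasawa}),
$$
\delta(M)=(\dim H-\dim K)+(\dim\fn-\dim\fz_{su}).
$$
The claims follow, since $\fn$ consists of nilpotent matrices and its dimension does not depend on the ordering.
\end{proof}

We now define the BFR map. The \textsl{adapted} inner product on $\R^n$ is the real inner product for which (\ref{jordan}) is an orthogonal sum of tensor products. It is invariant under $H$. Let $P_k(Q)$ be the projection onto $V_k(Q)$ which is orthogonal for this product, and set
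$$
B(Q)=\sum_{k=1}^n c_kP_k(Q),\qquad c_k=w_k-w_{k+1}\ \ (k<n),\quad c_n=w_n .
$$
There is a unique $B_\alpha(Q)\in\End_\K(E_\alpha)$ such that
$$
\operatorname{Re}\tr_\K\big(B_\alpha(Q)X\big)=\tr\big(B(Q)(X\otimes1)\big)\quad\hbox{for all }X\in\End_\K(E_\alpha),
$$
and it is self-adjoint. Define $F(Q^TMQ)\in\R^r$ by listing, for each $\alpha$, the eigenvalues of $B_\alpha(Q)$ in nonincreasing order.

Multiplying $Q$ on the left by an element of $K\subset H$ conjugates each $B_\alpha(Q)$. So $F$ is well defined and continuous on $\OM$. It is sign invariant because $Q$ and $QD$ have the same flag. For symmetric $M$ we have $B(Q)=QWQ^T$, and $F$ is the map described in the introduction.

\section{Torus orbits and their images}

The qualitative part of the next proposition is a case of Atiyah's theorem \cite{A}, and the use of the function $\psi$ below is standard \cite[\S4.2]{Fu}. The new part is the inequality. We borrow from Hamilton and Moitra \cite{HM} the idea of sorting the scaling factors and bounding a distance by a linear functional. Stability estimates for general maximum entropy distributions, with a smaller exponent, are in \cite{SV}.

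\begin{prop}\label{torus}
Let $\Pi_1,\dots,\Pi_r$ be symmetric projections with sum $I$, and let $A$ be the group of matrices $a_\rho=\exp\sum_p\rho_p\Pi_p$, $\rho\in\R^r$. Define $\mu\colon O(n)\to\R^r$ by $\mu_p(Q)=\tr(\Pi_pQWQ^T)$. For every $Q_0$, the map $\mu$ takes $\overline{A*Q_0}$ homeomorphically onto a convex polytope, and takes $A*Q_0$ diffeomorphically onto its relative interior. The preimages of the vertices are fixed by $A$. Moreover,
\begin{equation}\label{estimate}
\|Q'-Q''\|^2\le\frac{4(r-1)}{\gamma}\,\|\mu(Q')-\mu(Q'')\|_1\qquad\hbox{for }Q',Q''\in\overline{A*Q_0}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that the $\Pi_p$ are diagonal. They partition $\{1,\dots,n\}$ into $r$ classes. For a subset $J$, let $x_p(J)$ count its elements in class $p$. The squares of the coordinates of $\omega_k(Q)$ form a probability distribution $\nu_k$ on the subsets of size $k$, with expectation $\Ex_k$. If $P$ is the orthogonal projection onto $V_k(Q)$, the Cauchy--Binet formula gives
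\begin{equation}\label{det}
\Ex_k\,1_{a\in J}=P_{aa},\qquad \Cov_k(1_{a\in J},1_{b\in J})=-P_{ab}^2\quad(a\ne b).
\end{equation}
In particular $\mu=\sum_kc_k\Ex_kx$. The action of $a_\rho$ keeps the signs of the coordinates of $\omega_k$, and multiplies $\nu_k(J)$ by $e^{2\langle\rho,x(J)\rangle}$ up to normalization.

With $\nu_k$ computed at $Q_0$, put
$$
\mathcal P=\sum_kc_k\conv\{x(J):\nu_k(J)>0\},\qquad
\psi(\rho)=\frac12\sum_kc_k\log\sum_J\nu_k(J)e^{2\langle\rho,x(J)\rangle}.
$$
The terms $k=n$ are a point and a linear function. We have $\mu(a_\rho*Q_0)=\nabla\psi(\rho)\in\mathcal P$. Let $L$ be the linear space parallel to the affine hull of $\mathcal P$. Then $a_\rho$ fixes $Q_0$ exactly when $\rho\perp L$, so $L$ parametrizes the orbit.

The Hessian of $\psi$ is $2\sum_kc_k\Cov_k(x)$, which is positive definite on $L$. Hence $\nabla\psi$ takes $L$ diffeomorphically onto an open subset of the relative interior of $\mathcal P$. Now $\psi$ differs from the support function of $\mathcal P$ by a bounded amount. For $y$ in the relative interior, $\psi(\rho)-\langle\rho,y\rangle$ therefore has a minimum on $L$, where $\nabla\psi=y$. This proves the claim about $A*Q_0$, and by compactness $\mu(\overline{A*Q_0})=\mathcal P$.

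By continuity, it suffices to prove (\ref{estimate}) when $Q''=a_\rho*Q'$. Relabel the classes so that $b_p=\rho_p-\rho_{p+1}\ge0$, and set
$$
y_p=x_1+\dots+x_p,\qquad h=\sum_{p<r}y_p=\sum_p(r-p)\,x_p .
$$
Along the path $a_{t\rho}*Q'$ we have $\dot\nu_k=2\nu_k\sum_{p<r}b_p(y_p-\Ex_ky_p)$. For $p\le q$, the variables $y_p$ and $k-y_q$ count elements of disjoint sets, so $\Cov_k(y_p,y_q)\ge0$ by (\ref{det}). Thus
$$
\frac{d}{dt}\,\Ex_kh=2\sum_{p,q<r}b_p\Cov_k(y_p,y_q)\ge2\sum_{p<r}b_p\Var_k(y_p).
$$
An integer valued variable $y$ with an independent copy $\tilde y$ satisfies
$$
\Ex|y-\Ex y|\le\Ex|y-\tilde y|\le\Ex(y-\tilde y)^2=2\Var(y).
$$
It follows that $\|\dot\nu_k\|_1\le2\frac{d}{dt}\Ex_kh$. Integrate from $0$ to $1$, and use $(a-b)^2\le|a^2-b^2|$ for numbers of the same sign:
$$
\|\omega_k(Q'')-\omega_k(Q')\|^2\le\|\nu_k''-\nu_k'\|_1\le2\,(\Ex_k''h-\Ex_k'h).
$$
By (\ref{columns}), and since $c_k\ge\gamma$ for $k<n$,
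$$
\|Q''-Q'\|^2\le8\sum_{k<n}(\Ex_k''h-\Ex_k'h)\le\frac8\gamma\sum_p(r-p)\big(\mu_p(Q'')-\mu_p(Q')\big).
$$
The sum $\sum_p\mu_p$ is constant, so we may subtract $(r-1)/2$ from each coefficient $r-p$. This gives (\ref{estimate}), which in turn shows that $\mu$ is injective on the closure.

Finally, if a point of the closure is not fixed by $A$, its orbit is mapped onto a relatively open convex subset of $\mathcal P$ of positive dimension. Such a set contains no vertex.
\end{proof}

\begin{prop}\label{sufficient}
If $\delta(M)=0$, then (b) and the last two assertions of Theorem \ref{main} hold. If $M$ is also symmetric, then (\ref{holder}) holds.
\end{prop}

\begin{proof}
Take the ordering given by Proposition \ref{defect}. Then $H^0\subset K$ and $I+\fn$ fixes $I$. By (\ref{iwasawa}) and Proposition \ref{orbit}, $\pi$ is a submersion of $A*I$ onto $\FM$, and $\pi(\overline{A*I})=\FMb$. Since $A$ normalizes $\fn$, the flag of each $Q\in\overline{A*I}$ is invariant under $\fn$.

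Take such a $Q$, and let $P=P_k(Q)$. Let $T=z\,u_pu_q^*\otimes1\in\fn$, with $z\in\K$ and $|z|=1$. As $T$ restricts to a nilpotent map of $V_k(Q)$, we have $\tr(PT)=0$. So each $B_\alpha(Q)$ is diagonal. With adjoints and norms taken in the adapted inner product,
$$
\tr P(\Pi_p-\Pi_q)=\tr P(TT^*-T^*T)=\|PT\|^2-\|PTP\|^2\ge0,
$$
with equality for $k=n$. So the diagonal of $B_\alpha(Q)$ is nonincreasing, and
$$
F(\pi(Q))=\big(\tr\Pi_pB(Q)\big)_{p=1,\dots,r}\qquad\hbox{for }Q\in\overline{A*I}.
$$

Let $C$ be an isometry from the adapted inner product to the standard one. The right hand side equals $\mu(C*Q)$, where $\mu$ is built from the projections $C\Pi_pC^{-1}$. The map $Q\mapsto C*Q$ is a diffeomorphism of $O(n)$ taking orbits of $A$ to orbits of $CAC^{-1}$. By Proposition \ref{torus}, $F\circ\pi$ is injective on $\overline{A*I}$, and so is $\pi$. Hence $\pi\colon\overline{A*I}\to\FMb$ is a homeomorphism which restricts to a diffeomorphism $A*I\to\FM$. Now (b) and the H\"older continuity follow from Proposition \ref{torus}.

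If the spectrum is real, then $M\in\fa\oplus\fn$. If $Q\in\overline{A*I}$ is mapped to a vertex, its flag is invariant under $\fa\oplus\fn$, so $Q^TMQ$ is upper triangular.

If $M$ is symmetric, take $C=I$. Subtracting $\frac12(\lambda_{\max}+\lambda_{\min})I$ from $M$, we see that $\|\pi(Q')-\pi(Q'')\|\le(\lambda_{\max}-\lambda_{\min})\|Q'-Q''\|$. So (\ref{estimate}) gives (\ref{holder}).
\end{proof}

\section{Asymptotics of unipotent flows}

Two $3\times3$ examples show what can happen when the defect is positive.

First, let $S=vv^T$ with $v=(1,0,1)/\sqrt2$. Triangular conjugation keeps the sign of the entry $(3,1)$. Conversely, for a unit vector $x$ with $x_1,x_3>0$, the equations $Rv=x$, $R^Tx=v$ have a solution in $Up^+$. So the slice is the region $x_1x_3>0$ of the projective plane. Its closure is a lune whose two tips are identified, which is not contractible.

Next, let $Me_3=e_1$, $Me_1=e_2$ and $Me_2=0$. Then $M^2$ is upper triangular, and $(I+tM)*I$ is the rotation of the plane of $e_1,e_2$ by the angle $\arctan t$. The closure of the slice is an arc. Its endpoints are conjugate by $\diag(-1,-1,1)$, so no sign invariant map is injective on it.

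Both phenomena come from the following computation.

\begin{lem}\label{flip}
Let $Q\in O(n)$ have flag $(V_k)$, and let $T$ be a nilpotent matrix such that $T^2$ and $T^3$ preserve this flag. Put $d_k=\dim(V_k+TV_k)-k$. Call $k$ an \textsl{ascent} if $d_k>d_{k-1}$ and a \textsl{descent} if $d_k<d_{k-1}$. Let $s$ be the number of ascents, so that $s=0$ exactly when $T$ preserves the flag.
\begin{enumerate}
\item The polynomial $t\mapsto(I+tT)\,\omega_k(Q)$ has degree $d_k$. The limits $Q_\pm=\lim_{t\to\pm\infty}(I+tT)*Q$ exist and have the same flag $(G_k)$. This flag is invariant under $T$, and $G_k=V_k$ if $d_k=0$.
\item There are $s$ descents, and $Q_-=Q_+D$, where the sign matrix $D$ has the entry $-1$ exactly at the ascents and descents.
\item At an ascent, $G_k\setminus G_{k-1}$ meets $\im T$. At a descent, $G_k\cap\ker T\subset G_{k-1}$.
\item Let $\sigma=Q_+DQ_+^T$ and $V^-=\ker(I+\sigma)$. Then $Q_-=\sigma Q_+$ and $\dim V^-=2s\le2\rank T$. If $s>0$, then $(I-\sigma)T\ne0$ and $TV^-\ne0$. If $\im T\subset V_b$, all ascents and descents are at most $b$, and $V^-\subset V_b$.
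\end{enumerate}
\end{lem}

\begin{proof}
Put $V_k'=\{v\in V_k:Tv\in V_k\}$ and $V_k''=V_k+TV_k$. These spaces increase with $k$ and have dimensions $k-d_k$ and $k+d_k$. Hence $|d_k-d_{k-1}|\le1$. As $d_0=d_n=0$, there are as many descents as ascents.

The space $V_k'$ is invariant under $T$, so $I+tT$ fixes its volume element $\eta$. Write $\omega_k(Q)=\eta\wedge v_1\wedge\dots\wedge v_{d_k}$. The vectors $Tv_i$ are independent modulo $V_k$, so the leading term of $(I+tT)\omega_k(Q)$ is
$$
t^{d_k}\,\eta\wedge Tv_1\wedge\dots\wedge Tv_{d_k}.
$$
Thus the limits exist, $\omega_k(Q_-)=(-1)^{d_k}\omega_k(Q_+)$, and
$$
G_k=V_k'+TV_k=\{v\in V_k'':Tv\in V_k\}.
$$
This space is invariant under $T$, because $T^2V_k\subset V_k'$. We have proved (1) and (2).

At an ascent $V_k'=V_{k-1}'$, so $G_k=G_{k-1}+TV_k$. At a descent $V_k''=V_{k-1}''$, so $G_k\cap\ker T=V_{k-1}''\cap\ker T\subset G_{k-1}$. This is (3).

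The space $V^-$ is spanned by the columns of $Q_+$ at the ascents and descents. By (3), the ascents provide $s$ independent vectors in $\im T$, none of them fixed by $\sigma$. Also by (3), a column at a descent is not in $\ker T$. Finally, if $\im T\subset V_b$, then $d_k=0$ for all $k\ge b$ and $G_b=V_b$.
\end{proof}

\begin{lem}\label{bundle}
Suppose that $\FMb$ is contractible. Then $K^0=H^0$. Moreover, there is a continuous map $\phi\colon Y\to K^0$ with $\phi(\sigma Q)=\sigma\phi(Q)$ whenever $\sigma\in K$ and $Q,\sigma Q\in Y$. In particular, every such $\sigma$ lies in $K^0$.
\end{lem}

\begin{proof}
The bundle $\pi$ is trivial over $\FMb$. So there is a continuous $K$-equivariant map $\phi\colon\pi^{-1}(\FMb)\to K$ with $\phi(I)=I$. The set $Y$ is connected, invariant under $K^0$, and projects onto $\FMb$. Therefore $(\phi,\pi)$ is a homeomorphism from $Y$ to $K^0\times\FMb$. In particular, the rational \v Cech cohomology of $Y$ vanishes in degrees above $\dim K$.

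The compact connected group $H^0\subset Z$ preserves $Y$. It acts freely on $O(n)$, since $Up^+$ has no nontrivial compact subgroup. Let $d$ be the top degree in which $Y/H^0$, a compact subset of a manifold, has nonzero cohomology. In the Leray spectral sequence of the principal bundle $Y\to Y/H^0$, the term of bidegree $(d,\dim H)$ is nonzero and survives. Hence $d+\dim H\le\dim K$, and $K^0=H^0$.
\end{proof}

Suppose that no two distinct matrices of $\FMb$ are conjugate by a sign matrix. Apply Lemma \ref{flip} to some $Q\in Y$ and $T\in\fz$. Then $Q_\pm\in Y$ and $\pi(Q_-)=D\,\pi(Q_+)D$. So $\pi(Q_-)=\pi(Q_+)$, and therefore
\begin{equation}\label{sigma}
\sigma\in K\subset H,\qquad V^-=\bigoplus_\alpha E_\alpha^-\otimes\R^m,
\end{equation}
where $E_\alpha^-$ is a $\K$-subspace of $E_\alpha$. We use this first for $T\in\fr$ and then for $T\in\fl$.

\begin{prop}\label{radical}
Under condition (d) of Theorem \ref{main}, all matrices in $\fr$ are upper triangular.
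\end{prop}

\begin{proof}
Suppose not. Let $c\ge1$ be the largest integer for which $\fr^c$ contains a matrix which is not upper triangular. The ideal $\fr^{c+1}$ preserves the flag of $I$ and is normalized by $Z$, so it preserves the flag of every $Q\in Y$.

Fix an ordering, and choose $T\in\Pi_p\fr^c\Pi_q$ which is not upper triangular. Let the blocks $p$ and $q$ have types $\alpha$ and $\beta$, and real dimensions $n_\alpha$ and $n_\beta$. The map $T$ is not an isomorphism between them, for otherwise $\fr$ would contain the idempotent $\Pi_q$. Hence $2\rank T<n_\alpha+n_\beta$.

Let $Q\in Y$ and $z\in\K_\alpha$ be such that $zT$ does not preserve the flag of $Q$. Lemma \ref{flip} applies to $Q$ and $zT$. By its item (4) and by (\ref{sigma}), both $E_\alpha^-$ and $E_\beta^-$ are nonzero, while $\dim V^-=2s<n_\alpha+n_\beta$. This is possible only if $\alpha=\beta$ and $E_\alpha^-$ is a line over $\K$. Thus, for all such $Q$ and $z$,
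\begin{equation}\label{star}
\det\nolimits_\K(\sigma|_{E_\alpha})=-1\qquad\hbox{and}\qquad2s\ge n_\alpha .
\end{equation}
If $\K=\R$, take $Q=I$ and $z=1$. Then (\ref{star}) contradicts $\sigma\in K^0$, which holds by Lemma \ref{bundle}.

Now let $\K=\C$, so that $n_\alpha=2m$. We claim that, for $Q=I$, the numbers $d_k$ attached to $zT$ do not depend on $z\ne0$.

Let $0=L_0\subset\dots\subset L_m$ be the kernels of the powers of $1\otimes N$ in block $p$. Each $L_l/L_{l-1}$ is a copy of $\C$, and $\im T\subset L_{m-1}$. Consider any $Q\in Y$, with flag $(V_k)$. If $TV_k=0$, then $d_k=0$ for all $z$. Otherwise, let $l=l(k)\in\{1,\dots,m-1\}$ be minimal with $TV_k\subset L_l$. The complex multiples of $(1\otimes N)^jT$, $j\ge1$, lie in $\fr^{c+1}$, so $L_{l-1}\subset V_k$. Let $X_k$ and $X_k'$ be the images of $TV_k$ and $V_k\cap L_l$ in $L_l/L_{l-1}=\C$. They are real subspaces, and for $zT$ we get
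$$
d_k=\dim_\R\,(zX_k+X_k')/X_k' .
$$
This is independent of $z\ne0$ unless $X_k$ and $X_k'$ are both real lines.

Suppose that this happens for $Q=I$ at an index $k_0$, and choose $z_0$ with $z_0X_{k_0}=X_{k_0}'$. Pass to $Q=\lim_{t\to\infty}(I+tz_0T)*I\in Y$. Its flag is invariant under $z_0T$. It is not invariant under $iz_0T$, because its member of dimension $k_0$ is unchanged. For this $Q$ we have $z_0X_k\subset X_k'$ at all indices. So the number $d_k$ attached to $iz_0T$ is $1$ if $X_k$ and $X_k'$ are both lines, and is $0$ otherwise. The function $l(k)$ is nondecreasing, and $X_k$, $X_k'$ increase while $l(k)$ is constant. Hence there is at most one ascent for each value of $l$. This gives $s\le m-1$, contradicting (\ref{star}). The claim is proved.

By the claim and Lemma \ref{flip}, the polynomial map $z\mapsto(I+zT)\omega_k(I)$ on $\R^2$ has the same degree on every line through the origin. So its top homogeneous part has no zero with $z\ne0$. It follows that $z\mapsto(I+zT)*I$ extends continuously to the closed disk obtained by adding to $\C$ its circle of directions. Compose this extension with $\det_\C(\phi|_{E_\alpha})$. We obtain a map from the disk to the unit circle which, by (\ref{star}), takes opposite values at antipodal boundary points. This is impossible, since an odd map of the circle has odd degree.
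\end{proof}

Assume now that $\fr$ consists of upper triangular matrices. Let $V_k=V_k(I)$ and
$$
E_\alpha^k=\{u\in E_\alpha:\ \K u\otimes\R^m\subset V_k\}.
$$
The matrix $1\otimes N$ is strictly upper triangular, so $E_\alpha^k\otimes\im N\subset V_{k-1}$. Fix $f\in\R^m\setminus\im N$. A vector $u\in E_\alpha^k$ then lies in $E_\alpha^{k-1}$ exactly when the $k$-th coordinate of $zu\otimes f$ vanishes for all $z\in\K$. This is a single $\K$-linear condition. So the distinct spaces $E_\alpha^k$ form a complete flag in $E_\alpha$. For an ordering adapted to these flags, $\fn$ is spanned by $\fr$ and the matrices
\begin{equation}\label{generators}
T=uv^*\otimes1,\qquad u\in E_\alpha^b,\quad v\in E_\alpha,\quad v\perp E_\alpha^b,\quad 1\le b\le n .
\end{equation}

\begin{prop}\label{levi}
Suppose that $\fr$ consists of upper triangular matrices, and that no two distinct matrices of $\FMb$ are conjugate by a sign matrix. Then the matrices (\ref{generators}) are upper triangular.
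\end{prop}

\begin{proof}
We have $T^2=0$ and $\im T\subset V_b$. Lemma \ref{flip}, applied to $Q=I$, gives $V^-\subset V_b$. By (\ref{sigma}), $E_\alpha^-\subset E_\alpha^b$, so $TV^-=0$. Hence $s=0$.
\end{proof}

We can now prove Theorem \ref{main}. The inequality $\delta(M)\ge0$ is in Proposition \ref{defect}. By Proposition \ref{sufficient}, (a) implies (b) and the final assertions. Clearly (b) implies (c), and (c) implies (d). Under (d), Lemma \ref{bundle} and Propositions \ref{radical} and \ref{levi} give the two conditions of Proposition \ref{defect}, so (a) holds. \qed

\bigskip
\noindent\textbf{Remark.} If $M$ has simple spectrum, then $\fn=0$, and $\delta(M)=0$ means that $K^0=H^0$. By Lemma \ref{bundle}, this follows from contractibility alone. Here $\operatorname{Lie}H$ is spanned by the matrices $i(P_\lambda-\bar P_\lambda)$, where $P_\lambda$ is the spectral projection of a nonreal eigenvalue. So $\FMb$ is homeomorphic to a convex polytope if and only if all these $P_\lambda$ are Hermitian.

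\section{Loops in the closure of a slice}

We will use the following observation twice. Suppose that $Q,\sigma Q\in Y$ with $\sigma\in K\setminus K^0$. A path in $Y$ between them projects to a loop in $\FMb$. Its lift to the covering $K^0\backslash O(n)\to\OM$ is not closed, so the loop is not contractible in $\OM$.

\begin{prop}\label{loop}
If $S$ is symmetric and $\delta(S)>0$, then $\FSb$ contains a loop which is not contractible in $\OS$.
\end{prop}

\begin{proof}
Here $K=H$ and $\fr=0$. By Proposition \ref{defect}, some matrix $T=uv^T$ as in (\ref{generators}), for an eigenspace $E$, is not upper triangular. Apply Lemma \ref{flip} to $I$ and $T$. Since $T$ has rank one, there is one ascent $a$ and one descent $a'\le b$. By item (3) of the lemma, $\dim(G_k\cap E)$ jumps at $k=a$. It does not jump at $k=a'$, because $G_{a'}\cap E\subset V_b\cap E\subset\ker T$.

Let $P$ be the orthogonal projection onto $E$. As $t\downarrow0$, the matrix $(tP+I-P)*Q_+$ converges to a point of $Y$ with flag $(G_k\cap E)\oplus(I-P)G_k$. Its $k$-th column lies in $E$ if $\dim(G_k\cap E)$ jumps at $k$, and in $E^\perp$ otherwise. Repeat this operation with each of the other eigenspaces; the columns lying in $E$ do not change. We reach $Q_0\in Y$ whose columns are eigenvectors, with column $a$ in $E$ and column $a'$ in $E^\perp$.

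The same operations take $Q_-=Q_+D$ to $Q_0D$, so $Q_0D\in Y$. The matrix $Q_0DQ_0^T$ belongs to $K$ and has determinant $-1$ on $E$. The observation above applies.
\end{proof}

We now prove Theorem \ref{sym}. The matrix $u_pu_q^T$ is strictly upper triangular exactly when the support of $u_p$ ends before that of $u_q$ begins. So (a) and (b) are equivalent, by Proposition \ref{defect}. By Proposition \ref{sufficient}, (a) implies (c), (d) and (\ref{holder}). Since $F$ is sign invariant, (c) implies (a) by Propositions \ref{levi} and \ref{defect}. Finally, (d) implies (e), and (e) implies (a) by Proposition \ref{loop}.

For sharpness, take equally spaced weights and $S_0=\diag(\lambda_1,\dots,\lambda_n)$, with distinct entries in any order. Let $\Omega$ be the skew-symmetric tridiagonal matrix with subdiagonal entries $1$. Put $Q_\epsilon=e^{\epsilon\Omega}$ and $S_\epsilon=Q_\epsilon^TS_0Q_\epsilon$. For small $\epsilon$ the leading principal minors of $Q_\epsilon$ are positive, so $\diag(1,t,\dots,t^{n-1})*Q_\epsilon\to I$ as $t\downarrow0$. Hence $S_0$ lies in the closure of the slice through $S_\epsilon$. The coordinate of $F(S_\epsilon)-F(S_0)$ attached to $\lambda_i$ is $\sum_j(Q_\epsilon)_{ij}^2(w_j-w_i)$. Its terms of order $\epsilon^2$ cancel for $1<i<n$, and we find
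$$
\|F(S_\epsilon)-F(S_0)\|_1=2\gamma\epsilon^2+O(\epsilon^3),\qquad
\|S_\epsilon-S_0\|^2=2\epsilon^2\sum_{i<n}(\lambda_i-\lambda_{i+1})^2+O(\epsilon^3).
$$
So the exponent cannot be lowered. If the $\lambda_i$ alternate between values close to $\lambda_{\max}$ and to $\lambda_{\min}$, the ratio of the second quantity to the first approaches $(n-1)(\lambda_{\max}-\lambda_{\min})^2/\gamma$. \qed

\bigskip
From now on $M$ is spectrally complete, with real spectrum. The vector $e_1$ lies in no invariant hyperplane, so it is cyclic. Thus each eigenvalue has a single Jordan block, and $Z$ consists of the polynomials in $M$ which are positive on the spectrum. The elements of $K$ act by a sign on each block, so $\pi$ is a finite covering.

An unreduced Hessenberg matrix with real spectrum is of this kind. Indeed, $V_k=\{f(M)e_1:\deg f<k\}$, and the invariant subspaces of codimension $k$ are the spaces $\im f(M)$, where $f$ is a divisor of degree $k$ of the characteristic polynomial.

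\begin{prop}\label{triple}
If some eigenvalue has multiplicity at least $3$, then $Y$ contains a loop which is not contractible in $SO(n)$. Hence $\FMb$ is not simply connected.
\end{prop}

\begin{proof}
For an eigenvalue $\lambda$, let $g_0$ act as $\pm(M-\lambda)$ on its block and as the identity on the other blocks. Then $g_0+tI\in Z$ for $t>0$. The kernel of $g_0$ is an invariant line, so $g_0$ is injective on $V_{n-1}$. For $g\in Z$, the limit of $g(g_0+tI)*I$ as $t\downarrow0$ therefore exists in $Y$. Its first $n-1$ columns are obtained by Gram--Schmidt from $gg_0e_1,\dots,gg_0e_{n-1}$.

If $n=3$, put $N=M-\lambda$ and take $g_0=\pm N$, $g=I+bN$. The first two columns of the limit span the plane $\im N$, with an orientation which depends neither on $b$ nor on the sign. The first column has direction $\pm(Ne_1+bN^2e_1)$, and these directions are dense among those of the plane. So $Y$ contains a coset of $SO(2)$, which generates $\pi_1(SO(3))$.

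If $n>3$, choose $\lambda$ so that the restriction $M'$ of $M$ to $\im g_0$ still has an eigenvalue of multiplicity at least $3$. Write $M'$ in the orthonormal basis given by the limit for $g=I$. It is spectrally complete, as one sees by pulling back invariant subspaces by $g_0$. The limits above show that $Y$ contains a left translate of the corresponding set $Y'\subset SO(n-1)$ for $M'$. Since $\pi_1(SO(n-1))\to\pi_1(SO(n))$ is an isomorphism, the first claim follows by induction. The second follows because $\pi$ is a covering.
\end{proof}

\begin{prop}\label{double}
Suppose that all multiplicities are at most $2$. Then $Y$ is homeomorphic to the permutohedron of dimension $n-1$, with $Z*I$ corresponding to the interior. For $\sigma\in K$, the sets $Y$ and $\sigma Y$ meet if and only if $\sigma$ is the identity on all blocks of size one.
\end{prop}

\begin{proof}
Call the blocks $U_1,\dots,U_r$, and let $N_p$ be the nilpotent part of $M$ on $U_p$. An element $g\in Z$ acts as $a_p$ on a block of size one and as $a_p+b_pN_p$ on a block of size two, with $a_p>0$ and $b_p\in\R$. Decompose
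$$
\textstyle\bigwedge^k\R^n=\bigoplus_{|\kappa|=k}\bigotimes_p\bigwedge^{\kappa_p}U_p,\qquad\omega_k(I)=\sum_{|\kappa|=k}\omega_\kappa .
$$
Let $\Theta=\Theta(\kappa)$ be the set of blocks of size two with $\kappa_p=1$, and let $N_p$ act on the $p$-th tensor factor. Spectral completeness, applied to the invariant subspace $\bigoplus_pN_p^{\kappa_p}U_p$, says that $\big(\prod_{p\in\Theta}N_p\big)\omega_\kappa\ne0$. So the vectors $\big(\prod_{p\in\Theta'}N_p\big)\omega_\kappa$, for $\Theta'\subset\Theta$, form a basis of the summand $\kappa$. This basis identifies the summand with $\bigotimes_{p\in\Theta}\R^2$, and
$$
g\,\omega_\kappa=\prod_{p\notin\Theta}a_p^{\kappa_p}\,\bigotimes_{p\in\Theta}(a_p,b_p)=\ell_\kappa\bigotimes_{p\in\Theta}\theta_p .
$$
Here $\theta_p$ is the unit vector in the direction of $(a_p,b_p)$, and $\ell_\kappa>0$. Rescale the $\ell_\kappa$ so that they add up to $1$ in each degree $k=1,\dots,n$. Let $\mathcal D$ be the closure of the set of pairs $(\theta,\ell)$ so obtained. The formula defines a continuous surjection $\mathcal D\to Y$.

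The rows of an invertible matrix can be ordered so that all leading principal minors are nonzero. Apply this to the columns of a point of $Y$, written in a Jordan basis. For each point of $\mathcal D$ we get a chain $0=\kappa^0<\kappa^1<\dots<\kappa^n$, increasing one coordinate at a time, on which $\ell$ does not vanish. Each block of size two belongs to some $\Theta(\kappa^k)$.

Suppose that $(\theta,\ell)$ and $(\theta',\ell')$ are mapped to $Q$ and $\sigma Q$, where $\sigma\in K$ acts by the sign $\sigma_p$ on $U_p$. Comparing norms gives $\ell=\ell'$. Comparing tensors along the chain gives $\theta_p'=\epsilon_p\theta_p$ with $\epsilon_p=\pm1$. Put $\epsilon_p=1$ for the blocks of size one. Then $\prod_p(\epsilon_p\sigma_p)^{\kappa_p}=1$ along the chain, so $\epsilon_p=\sigma_p$ for all $p$. For $\sigma=I$, this shows that $\mathcal D\to Y$ is a homeomorphism. In general, it shows that $\sigma$ is the identity on the blocks of size one.

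Conversely, given such a $\sigma$, take $g=I+t\sum_{\sigma_p=-1}N_p$. The limits as $t\to\pm\infty$ have the same $\ell$ and satisfy $\theta_p'=\sigma_p\theta_p$. They are mapped to points $Q$ and $\sigma Q$ of $Y$.

It remains to identify $\mathcal D$. For $\tau\in(0,\infty)^n$, consider the rays through the vectors $(\prod_{j\in J}\tau_j)_{|J|=k}$, $k=1,\dots,n$. Let $\mathcal X$ be the closure of the set of these tuples of rays. Apply Proposition \ref{torus} with the $n$ coordinate projections and a matrix $Q_0$ for which no coordinate of any $\omega_k$ vanishes. After rescaling coordinates, it shows that $\mathcal X$ is homeomorphic to the permutohedron, with the positive $\tau$ giving the interior.

Assign one variable $\tau_p$ to each block of size one, and two variables $\tau_p,\tau_p'$ to each block of size two. Put, respectively,
$$
a_p=\tau_p\qquad\hbox{and}\qquad(a_p,b_p)=\chi(\tau_p,\tau_p')=\big(\sqrt{2\tau_p\tau_p'},\ \tau_p-\tau_p'\big).
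$$
The map $\chi$ is a norm preserving, positively homogeneous homeomorphism from the closed quadrant to the closed half-plane $a\ge0$. Therefore
$$
(\theta,\ell)\mapsto\Big(2^{-\#\{p:\,\kappa_p=2\}}\,\ell_\kappa\bigotimes_{p\in\Theta(\kappa)}\chi^{-1}(\theta_p)\Big)_\kappa
$$
is a continuous surjection $\mathcal D\to\mathcal X$, which matches $g\in Z$ with positive $\tau$. It is injective. Indeed, the norms of the components determine $\ell$, and a tensor product of nonnegative unit vectors determines its factors, so the chain determines $\theta$.
\end{proof}

The subspaces invariant under both $M$ and $M^T$ are exactly the spaces $\ker(I+\sigma)$, $\sigma\in K$. So condition (ii) of Theorem \ref{hess} says that no $\sigma\ne I$ in $K$ is the identity on all blocks of size one. If (i) and (ii) hold, Proposition \ref{double} shows that $\pi$ is injective on $Y$, and $\FMb$ is homeomorphic to the permutohedron. If (i) holds and (ii) fails, the same proposition and the observation opening this section give a noncontractible loop. If (i) fails, Proposition \ref{triple} gives one. This proves Theorem \ref{hess}. \qed

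\end{document}
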